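\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\renewcommand{\subsection}[1]{\paragraph{#1.}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Fourier Quadtree: Approximate Range Counting\\ Below the Quadtree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadtrees and their relatives count the points in a convex range in $\R^d$, up to geometric error $\eps$, in linear space and $O(\log n+\eps^{1-d})$ time. Lower bounds for partition trees and for the semigroup model suggest that this exponent is essentially the last word. We show that it is not. For an absolute constant $c>0$ and every fixed $d\ge2$, we give a linear-space structure with query time $O(\log n+\eps^{-(1-c)(d-1)})$ for arbitrary convex ranges. With $O(n\eps^{-a})$ space, $0<a\le d/2$, we obtain query time $O(\log n+\eps^{-(d-a)-\delta})$ for any $\delta>0$. A tradeoff of this kind was known for smooth ranges, but not for ranges with corners. Both structures can be made dynamic.
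\end{abstract}

\section{Introduction}
An approximate range query must count every point of a set $S\subset\R^d$ that lies in a range $Q$, and may also count points within distance $\eps\cdot\mathrm{diam}(Q)$ of $Q$. This relaxation removes the polynomial dependence on $n=|S|$ from range searching. Its price is a term $\eps^{1-d}$, the number of grid cells met by the boundary of $Q$. We ask whether a linear-space structure has to pay this price.

\subsection{Related Previous Work}
The relevant results fall into four groups.
\begin{itemize}
\item \emph{Static trees.} Arya and Mount~\cite{AM} answer convex range queries in $O(n)$ space and $O(\log n+\eps^{1-d})$ time. They prove a matching lower bound for partition trees.
\item \emph{Dynamic trees.} The skip quadtree of Eppstein, Goodrich and Sun~\cite{EGS} supports approximate range reporting with $O(\log n)$ update time. Mount and Park~\cite{MP} support counting as well. The exponent remains $d-1$.
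\item \emph{Semigroup lower bounds.} Arya, Malamatos and Mount show that, with linear space and integral semigroups such as $(\mathbb N,+)$, the exponent is $d-O(1)$ even for balls~\cite{AMM06}. For rotated cubes it is at least $d-2$, and at least $d-2\sqrt d$ in arbitrary faithful semigroups~\cite{AMM09}.
\item \emph{Tradeoffs.} For balls~\cite{AMM05} and smooth convex ranges~\cite{FM}, about $n\gamma^d$ space gives query time about $(\eps\gamma)^{1-d}$, for $\gamma$ up to at least $\eps^{-1/2}$. Corners obstruct these methods: for simplices, da~Fonseca and Mount~\cite{FM} obtain exponent $d-2$. We know of no structure with $n\eps^{-O(d)}$ space whose exponent for simplices is a constant fraction below $d$.
\end{itemize}

\subsection{Our Results}
Our main result (Theorem~\ref{thm:linear}) is a structure for arbitrary convex ranges with $O(n)$ space and worst-case query time
\[
O\bigl(\log n+\eps^{-(1-c)(d-1)}\bigr),
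\]
where $c>0$ is an absolute constant. This improves the bound of~\cite{AM} by a polynomial factor in every dimension, including the plane. The saving in the exponent grows linearly with $d$, so for large $d$ the query time falls below all the semigroup lower bounds above. There is no contradiction, because we use subtraction and rounding.

Our second result (Theorem~\ref{thm:tradeoff}) has explicit exponents. With $O(n\eps^{-a})$ space, the exponent for arbitrary convex ranges is $d-a+\delta$. At $a=d/2$ this is within $1/2+\delta$ of the best exponent that any amount of space allows for ranges given by an oracle. Both structures can be made dynamic (Theorem~\ref{thm:dynamic}). The constant $c$ is very small and we do not compute it. Our results cover counting and emptiness; we claim no improvement for output-sensitive reporting.

The main geometric fact is that every convex set has a short description in terms of \emph{local} Fourier bases. We cut the range into Gaussians. A thin Gaussian needs many frequencies, but a volume argument shows that there are few thin ones. We call a quadtree that stores local Fourier sums a \emph{Fourier quadtree}. To reach linear space, we store these sums implicitly.

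Several ingredients are borrowed. Sparse representations in position and frequency come from wave-packet analysis~\cite{CF}. Our Gaussians resemble the Macbeath ellipsoids of~\cite{AFM,AbM}, and we count them using the universal barrier of Nesterov and Nemirovskii~\cite{NN}. The implicit storage rests on the non-rigidity of Fourier matrices, proved by Dvir and Liu~\cite{DL} following Alman and Williams~\cite{AW}. Expansions of Kronecker powers like ours appear in~\cite{DL,Alman}, and the connection between rigidity and data structures is developed in~\cite{DGW,NR}.

\section{Preliminaries}

\subsection{Notational Conventions}
The dimension $d\ge2$ is fixed, and ``square'' means a dyadic $d$-dimensional cube. Hidden constants may depend on $d$ and on the fixed parameters $a,\delta,\eta$; an \emph{absolute} constant depends on nothing. We write $Q^r$ for the closed $r$-neighborhood of $Q$, and $e(t)=\exp(2\pi it)$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

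The error $\eps$ is fixed at construction time. A query is a compact convex set $Q$ with a bound $W\ge\mathrm{diam}(Q)$. A valid answer is any integer between $|S\cap Q|$ and $|S\cap Q^{\eps W}|$.

\subsection{The Computational Model}
We use a real RAM with square roots and with the floor and bit operations customary for quadtrees~\cite{EGS} (see~\cite{BCHR} for a discussion of these). Integers of $O(\log n)$ bits occupy $O(1)$ words. The range is given by an oracle that returns, in constant time, the point $\pr(y)$ of $Q$ nearest to $y$. If $y\notin Q$, the unit vector $u$ from $\pr(y)$ towards $y$ satisfies $\ip{u}{x-\pr(y)}\le0$ for all $x\in Q$. We call $u$ the \emph{normal} for $y$.

Let $\kappa$ be a large constant. A query uses the dyadic grid whose side lies in $(\eps W/2\kappa,\eps W/\kappa]$, which we rescale to $\Z^d$. We identify each grid cell with its lowest corner $x$, and let $w(x)$ be the number of points in the cell. We also replace $Q$ by $Q^{\sqrt d}$. Now $\mathrm{diam}(Q)\le m$, where $m=\Theta(1/\eps)$ is a power of two independent of the query. It suffices to return an integer between $w(Q)$ and $w(Q^r)$, where $r$ is a constant and $w(\cdot)$ sums over lattice points.

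We may assume that $m$ exceeds any given constant, since otherwise we can inspect all $O(m^d)$ cells. We may also assume that $n\ge m^{(d-1)/2}$, since otherwise scanning $S$ meets all our bounds. In particular, $\log m=O(\log n)$.

\subsection{The Compressed Quadtree}
We store $S$ in a compressed quadtree, with the number of points below each node. It has size $O(n)$ and is built in $O(n\log n)$ time. The highest node inside a given square can be found in $O(\log n)$ time~\cite{HP}; from it, the highest node inside a child square can be found in $O(1)$ time. Every query starts by locating $O(1)$ squares of side $\Theta(m)$ that cover $Q$, and then only descends.

Fix $s=2^L\le\sqrt m$. Regard any square $C$ as a \emph{tile} consisting of the $s^d$ cells that lie $L$ levels below it, and let $n(C)$ be the number of nonempty cells. A query uses only the tiles of side $s$ in its own grid. Cells are half-open, but geometric tests use the closure of $C$. Given the highest node in $C$, we can \emph{scan} the nonempty cells in $O(1+n(C))$ time, or read one value $w(x)$ in $O(L)$ time. Extra data for $C$ is attached to that node and is found in $O(L)$ time.

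\begin{lemma}\label{lem:tiles}
The sum of $n(C)$ over all tiles, at all levels, with $n(C)\ge2$ is $O(Ln)$.
\end{lemma}
\begin{proof}
For such a tile, $n(C)$ is at most $2^d$ times the number of branching nodes in the first $L$ levels of $C$. There are fewer than $n$ branching nodes, and each is counted for at most $L$ tiles.
\end{proof}

\section{The Fourier Quadtree}\label{sec:fourier}

\subsection{Fourier Quadtree Definition}
For each tile with $n(C)\ge2$ we store the $(4s)^d$ sums
\[
\widehat w_C(\xi)=\sum_{x\in C}w(x)\,e(\xi\cdot x/4s),\qquad \xi\in\{0,\dots,4s-1\}^d,
\]
with $x$ measured from the corner of $C$. These are periodic in $\xi$. We discuss their precision at the end of the section.

\subsection{Splitting a Range into Gaussians}
Fix a small $\delta>0$ and let $K=m^{\delta/(2d+1)}$. Let $\Lambda\ge\log m$ be an integer precision parameter. A quantity is \emph{negligible} if it is at most $(m\Lambda)^{O(1)}e^{-\Lambda/2}$.

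For a unit vector $u$, a width $b>0$ and $k\in\Z$, define the \emph{window}
\[
\psi(x)=\frac1{\sqrt{2\pi\Lambda}}\exp\Bigl(-\frac{\Lambda}{2b^2}\bigl(\ip ux-kb/\Lambda\bigr)^2\Bigr).
\]
Its \emph{slab} is the set $|\ip ux-kb/\Lambda|\le b$. A window is at most $1$ everywhere, and at most $e^{-\Lambda/2}$ outside its slab. For fixed $u,b,x$, the windows whose slabs contain $x$ sum to $1\pm O(e^{-\Lambda/2})$ at $x$, and all the windows sum to at most $2$. (See the appendix.)

For each of the $O((m/s)^d)$ tiles $C$ in the squares covering $Q$, the query builds a forest of \emph{pieces}. A piece is a list of windows. It has a function $g$, the product of its windows, and a nonempty polytope $P$, the intersection of $C$ with their slabs. The roots are the $O(\Lambda^d)$ pieces with one window of width $s$ in each coordinate direction. A piece is processed as follows.
\begin{enumerate}
\item Find $x_0\in P$ with $\dist(x_0,Q)\le\dist(P,Q)+1$. If $\dist(x_0,Q)>1$, then $P$ misses $Q$; \emph{reject} the piece.
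\item Otherwise, if every vertex of $P$ lies in $Q^3$, \emph{accept} the piece.
\item Otherwise, let $u$ be the normal for a vertex $y\notin Q^3$, and let $\beta$ be the extent of $P$ in direction $u$. \emph{Split} the piece: for each window with direction $u$ and width $b=\beta/K$ whose slab meets $P$, create a child by appending that window.
\end{enumerate}
Step~1 minimizes the convex function $\dist(x,Q)+\dist(x,P)$ to within $1$ and projects the result to $P$. This takes $O(\log m)$ iterations of the ellipsoid method~\cite{GLS}. A split creates $O(K\Lambda)$ children.

Let $B=Q^3$, and let $\sigma_u(x)=\max_{z\in B}\ip u{z-x}$. In step~3 we have $\max_{z\in B}\ip uz<\ip uy$, so
\begin{equation}\label{eq:whitney}
\sigma_u(x)\le\beta=Kb\qquad\text{for all }x\in P.
\end{equation}
Since $\sigma_u(x_0)\ge2$, every window has width at least $1/K$. To a piece with directions $u_i$ and widths $b_i$ we associate the matrix $A=\sum_iu_iu_i^T/b_i^2$. Then $A\succeq I/s^2$, and
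\begin{equation}\label{eq:gauss}
g(x)=\gamma\exp\bigl(-\tfrac\Lambda2(x-z)^TA(x-z)\bigr)
\end{equation}
for some $z$ and some $0<\gamma\le1$.

\begin{lemma}\label{lem:forest}
Every piece has $O(1)$ windows. For $x\in C$, let $\varphi(x)$ be the sum of $g(x)$ over the accepted pieces of $C$. Up to a negligible error, $\varphi(x)$ lies in $[0,1]$, equals $1$ if $x\in Q$, and equals $0$ if $x\notin Q^3$.
\end{lemma}
\begin{proof}
Let $k_0=d+1+\lceil3d(2d+1)/\delta\rceil$. Since $m$ is large, $K\ge4k_0$. Consider a split of a piece with $k\le k_0$ windows. The difference $v$ of two points of $P$ satisfies $v^TAv\le4k$, so $\beta^2\le4k\,u^TA^{-1}u$ by Cauchy--Schwarz. The split therefore multiplies $\det A$ by
\[
1+K^2u^TA^{-1}u/\beta^2\ge K^2/4k\ge K.
\]
A root has $\det A=s^{-2d}$, and a piece with at most $k_0$ windows has $\det A\le(k_0K^2)^d$. After $j\le k_0-d$ splits we thus have $K^j\le(k_0K^2s^2)^d\le m^{3d}$. This fails for $j=k_0-d$, so no piece has $k_0$ windows. In particular, there are only $(m\Lambda)^{O(1)}$ pieces.

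Fix $x\in C$. The root functions sum to $1\pm O(e^{-\Lambda/2})$ at $x$. Replacing a piece by its children changes this sum by $O(e^{-\Lambda/2})$: if $x\in P$, every window whose slab contains $x$ gives a child, and if $x\notin P$, then $g(x)\le e^{-\Lambda/2}$. So the leaves sum to $1$ up to a negligible error. If $x\in Q$, no rejected polytope contains $x$. If $x\notin Q^3$, no accepted polytope does.
\end{proof}

\subsection{Counting the Pieces}
A piece will cost about $s^d\sqrt{\det A}$ frequencies. We bound the total with the barrier function
\[
F(x)=\log\int_{|u|=1}\sigma_u(x)^{-d}\,du,\qquad x\in\operatorname{int}B,
\]
which is used only in the analysis. The next lemma collects standard properties of $F$.

\begin{lemma}\label{lem:barrier}
There is a constant $c'>0$ such that, for every $x\in\operatorname{int}B$:
\begin{enumerate}
\item[(i)] $|\nabla F(x)|\le d/\min_u\sigma_u(x)$;
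\item[(ii)] $\nabla^2F(x)\succeq c'uu^T/\sigma_u(x)^2$ for every unit vector $u$;
\item[(iii)] if $|\ip uv|\le\sigma_u(x)/2$ for every unit vector $u$, then $\nabla^2F(x+v)\succeq c'\nabla^2F(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $u$ with density proportional to $\sigma_u(x)^{-d}$. Put $y=u/\sigma_u(x)$ and $M(x)=\mathbf E[yy^T]$. Differentiation gives
\[
\nabla F=d\,\mathbf E[y],\qquad \nabla^2F=d(d+1)M-d^2\,\mathbf E[y]\mathbf E[y]^T.
\]
This proves (i), and shows that $dM\preceq\nabla^2F\preceq d(d+1)M$. In (iii), each $\sigma_u$ changes by a factor in $[1/2,3/2]$. Since $M=\int uu^T\sigma_u^{-d-2}du\big/\int\sigma_u^{-d}du$, the claim follows.

For (ii), let $B^\circ=\{tu/\sigma_u(x):|u|=1,\ 0\le t\le1\}$ be the polar body of $B-x$, which is convex. By polar coordinates, a uniform point of $B^\circ$ has the form $ty$, with $y$ distributed as above and $t\le1$. Given a vector $v$, let $y_1$ maximize $|\ip{\cdot}{v}|$ on $B^\circ$. The subset $\frac34y_1+\frac14B^\circ$ has a $4^{-d}$ fraction of the volume, and $|\ip{\cdot}{v}|\ge|\ip{y_1}v|/2$ on it. Hence $v^TMv\ge4^{-d-1}\ip{y_1}v^2\ge4^{-d-1}\ip uv^2/\sigma_u(x)^2$ for every $u$.
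\end{proof}

\begin{lemma}\label{lem:pack}
The sum of $s^d\sqrt{\det A}$ over all pieces that are not rejected, in all tiles, is at most $(m/s)^dK^{2d}\Lambda^{O(1)}$.
\end{lemma}
\begin{proof}
Let $H(x)=\nabla^2F(x)+I/s^2$, and let $B'=\{x:\sigma_u(x)\ge1\text{ for all }u\}$. The map $x\mapsto\nabla F(x)+x/s^2$ is the gradient of a strictly convex function, so it is injective. Its Jacobian is $H$. By Lemma~\ref{lem:barrier}(i), it sends $B'$ into a ball of radius $O(1+m/s^2)=O(m/s^2)$. Therefore
\begin{equation}\label{eq:volume}
\int_{B'}\det H(x)\,dx=O\bigl((m/s^2)^d\bigr).
\end{equation}

Consider a piece that is not rejected, with its point $x_0$. This point lies in the polytopes of all ancestors of the piece. By~(\ref{eq:whitney}), each window added by a split has $b_i\ge\sigma_{u_i}(x_0)/K$. Lemma~\ref{lem:barrier}(ii) then gives $A\preceq O(K^2)H(x_0)$. Let
\[
D=\{x_0+v:\ v^TH(x_0)v\le c'/4K^2\}.
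\]
For $x_0+v\in D$, part (ii) gives $|\ip uv|\le\sigma_u(x_0)/2K$ for all $u$; also $|v|\le s$. Two things follow. First, $D\subseteq B'$, and by part (iii) $\det H=\Omega(\det H(x_0))$ on $D$. As $D$ has volume $\Theta(K^{-d}/\sqrt{\det H(x_0)})$, we get
\[
\sqrt{\det A}=O(K^d)\sqrt{\det H(x_0)}=O(K^{2d})\int_D\det H(x)\,dx .
\]
Second, $D$ lies in every slab of the piece once the widths of the slabs are doubled.

A point lies in the doubled slabs of $O(\Lambda^d)$ roots, over all tiles, and of at most $4\Lambda+1$ children of any piece. The depth is constant, so a point lies in $\Lambda^{O(1)}$ of the sets $D$. Now sum over the pieces and apply~(\ref{eq:volume}).
\end{proof}

\begin{lemma}\label{lem:sparse}
In $(m/s)^dm^\delta\Lambda^{O(1)}$ total time we can compute, for each tile $C$ in the squares covering $Q$, a list of terms $\alpha_\xi\,e(\xi\cdot x/4s)$ whose sum is within a negligible error of $\varphi(x)$ for all $x\in C$. The coefficients satisfy $|\alpha_\xi|=O(1)$.
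\end{lemma}
\begin{proof}
Since $s^d\sqrt{\det A}\ge1$, Lemma~\ref{lem:pack} also bounds the number of pieces that are not rejected. Every other piece is a root or one of the $O(K\Lambda)$ children of such a piece. So the forests are built within the stated time.

For each accepted piece, periodize~(\ref{eq:gauss}) with period $4s$, expand it in a Fourier series, and keep the frequencies $\xi\in\Z^d$ with $\xi^TA^{-1}\xi\le(4s\Lambda)^2$. The appendix gives the coefficients and shows that the error is negligible. All semiaxes of this ellipsoid are at least $1$. Hence the ellipsoid and each of its coordinate projections contain $O((s\Lambda)^d\sqrt{\det A})$ lattice points, and we can list them one coordinate at a time. Lemma~\ref{lem:pack} bounds the total.
\end{proof}

\subsection{Query Algorithm and Analysis}
For a tile that stores Fourier sums, the query adds the real part of $\sum\alpha_\xi\widehat w_C(\xi)$. It scans each other tile and adds the weights of the lattice points in $Q$.

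We round the roots of unity and the coefficients $\alpha_\xi$ to fixed-point numbers with error at most $e^{-\Lambda}$. After scaling by $2^h$, for some $h=O(\Lambda)$, the query evaluates \emph{exactly} an integer linear form $\sum_xI(x)w(x)$ over $O(m^d)$ cells. Up to a negligible error, $I(x)/2^h$ lies in $[0,1]$, is $1$ on $Q$, and is $0$ outside $Q^3$. Choose $\Lambda=\Theta(\log m)$ so that this error is at most $m^{-d-2}$.

The weights can be as large as $n$, so we treat their digits separately. Write $w(x)=\sum_jm^jw_j(x)$ with $0\le w_j(x)<m$. The number $2^{-h}\sum_xI(x)w_j(x)$ is within $O(1/m)$ of the interval $[w_j(Q),w_j(Q^3)]$, so its nearest integer $t_j$ lies in that interval. Thus $\sum_jm^jt_j$ is a valid answer.

One evaluation handles all the digits. We build the structure on the weights $\sum_jZ^jw_j(x)$, where $Z=2^hm^{d+2}$. These have $O(\log n)$ bits and are stored at the nodes. The sums $\sum_xI(x)w_j(x)$ have absolute value less than $Z/2$, so they are the signed base-$Z$ digits of the result. We read them off in $O(\log n)$ time.

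\begin{theorem}\label{thm:tradeoff}
Fix $d\ge2$, $0<a\le d/2$ and $\delta>0$. There is a structure of size $O(n\eps^{-a})$, built in $O(n\log n+n\eps^{-a})$ time, that answers $\eps$-approximate counting queries for arbitrary convex ranges in $O(\log n+\eps^{-(d-a)-\delta})$ time.
\end{theorem}
\begin{proof}
Let $s$ be the largest power of two with $s^d\log m\le m^a$. The sums for one tile are computed directly in $O(s^dn(C))$ time. By Lemma~\ref{lem:tiles}, all of them take $O(Lns^d)=O(nm^a)$ time and space. The query bound follows from Lemma~\ref{lem:sparse}, applied with $\delta/2$.
\end{proof}

No amount of space brings the exponent below $(d-1)/2$ in our model. Take $\Omega(\eps^{-(d-1)/2})$ disjoint caps of depth $5\eps$ of the unit ball, and put a point at the apex of each. Removing one cap from the ball changes the unique valid answer, but changes only those oracle replies that lay in the cap. So a query for the ball must receive a reply in every cap.

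\section{Linear Space}\label{sec:linear}
A tile with few nonempty cells is cheap to search. A tile with many can pay for a table slightly smaller than $s^d$. We first show that such a table can stand in for all the Fourier sums.

\subsection{An Index for Convolution}
We use the following theorem of Dvir and Liu~\cite{DL}. There are constants $c_1,c_2>0$ such that, for every $\theta>0$ and all sufficiently large $p$, the matrix $\mathcal F=(e(jk/p))_{0\le j,k<p}$ can be brought to rank at most $p/\exp(\theta^{c_1}(\log p)^{c_2})$ over $\mathbb C$ by changing at most $p^\theta$ entries in each row and column. We apply it to one matrix of constant size.

\begin{lemma}\label{lem:index}
There is an absolute constant $0<c_0<1$ with the following property. Let $G$ be an integer sequence. After $O(N^2)$ preprocessing that depends only on $G$, we can compute for any $f\in\Z^N$, in $O(N^2)$ time, an index of $O(N^{1-c_0})$ integers. Given the index, any value $\sum_{x=0}^{N-1}G(y+x)f(x)$ with $0\le y<N$ can be computed with $O(N^{1/4})$ operations and reads of $f$. If $N$ and the entries of $G$ and $f$ have $O(\log n)$ bits, so do all numbers involved.
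\end{lemma}
\begin{proof}
Let $\theta=1/30$. Fix an even $p$, large enough that $p^\theta\ge4$ and that $\mathcal F=UV+R$, where $V$ has $r\le8^{-1/\theta}p$ rows and $R$ has at most $p^\theta$ nonzero entries per row. By the Nullstellensatz, the entries can be taken to be algebraic. Clearing denominators, we get $\Delta\mathcal F=UV+R$ for a fixed integer $\Delta$, with all entries in the ring of integers of a fixed number field containing $e(1/p)$. We represent elements of this ring by $O(1)$ integers.

Let $q=p/2$ and $\ell=\lceil\log_qN\rceil$, so that $p^\ell=O(N^{1.1})$. Let $T=(\Delta\mathcal F)^{\otimes\ell}$. We first build an index that gives entries of $Tv$, for a vector $v$ of length $p^\ell$.

Expand $(UV+R)^{\otimes\ell}$ into $2^\ell$ terms, and let $k=\lceil\theta\ell\rceil$. Group the terms with at least $k$ factors $UV$ according to the set $J$ of the first $k$ positions where $UV$ occurs. The sum of a group is the Kronecker product with $UV$ at $J$, with $R$ at the other positions before $\max J$, and with $\Delta\mathcal F$ after $\max J$. Let $V_J$ be this product with $V$ in place of $UV$. We store every vector $V_Jv$. The total length is at most
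\[
2^\ell p^\ell(r/p)^{\theta\ell}\le(q/2)^\ell=O(N^{1-c_0}),\qquad c_0=1/\log_2q.
\]
Applying the Kronecker factors one at a time, we compute these vectors in $O(\ell2^\ell p^\ell)=O(N^2)$ time. Each group contributes to an entry of $Tv$ through $r^k$ stored numbers. Each ungrouped term has fewer than $k$ factors $UV$, so it has at most $p^{k+\theta\ell}$ nonzero entries per row. An entry of $Tv$ therefore costs $O(\ell2^\ell p^{k+\theta\ell})=O(p^{3\theta\ell})$ operations and reads of $v$.

Now write $x$ and $y$ as vectors $\bar x,\bar y$ of $\ell$ base-$q$ digits, regarded as elements of $\Z_p^\ell$. The sum $\bar x+\bar y$ does not wrap around. So $G(y+x)=\Gamma(\bar y+\bar x)$, where $\Gamma(z)=G(\sum_jz_jq^j)$ and $G$ is extended by zeros. Let $E$ be the diagonal matrix with entries $\sum_z\Gamma(z)e(-\xi\cdot z/p)$, for $\xi\in\Z_p^\ell$. We precompute $E$ by a fast Fourier transform. Extend $f$ by zeros to $\Z_p^\ell$. By Fourier inversion,
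\[
(TETf)(\bar y)=\Delta^{2\ell}p^\ell\sum_xG(y+x)f(x).
\]
We store the index for $v=f$ and the index for $v=ETf$. A query uses the second index, and answers each of its reads with the first. This takes $O(p^{6\theta\ell})=O(N^{1/4})$ operations, ending with one exact division. Each Kronecker factor adds $O(1)$ bits to the numbers.
\end{proof}

The lemma also applies to sums $\sum_XG(Y+X)f(X)$ in which $X$ and $Y$ range over boxes of side $O(s)$ in $\Z^d$. Translate the boxes and read the vectors as numerals in a base large enough to prevent carries; then $N=O(s^d)$. The preprocessing for $G$ is shared by all tiles.

Call a tile \emph{dense} if $n(C)>s^{d(1-c_0/2)}$, and \emph{sparse} otherwise. An index for a dense tile has size $O(s^{d(1-c_0)})=O(n(C)/L)$. By Lemma~\ref{lem:tiles}, all the indexes together have size $O(n)$.

\subsection{Implicit Fourier Sums}
Let $\chi(y)=e(|y|^2/8s)$. Bluestein's identity~\cite{Bl},
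\[
e(\xi\cdot x/4s)=\overline{\chi(\xi)}\,\chi(\xi+x)\,\overline{\chi(x)},
\]
turns the Fourier sums of a tile into a convolution. We round each of the three factors to $O(\Lambda)$ bits and separate real and imaginary parts. Lemma~\ref{lem:index} then returns $\widehat w_C(\xi)$, as an exact integer linear form with coefficients as accurate as Section~\ref{sec:fourier} requires, in $s^{d/4}\Lambda^{O(1)}$ time. We use this in dense tiles and scan the sparse ones. By Lemma~\ref{lem:sparse}, the query time is
\begin{equation}\label{eq:high}
O\Bigl(\log n+(m/s)^d\bigl(s^{d(1-c_0/2)}+s^{d/4}m^\delta\Lambda^{O(1)}\bigr)\Bigr).
\end{equation}
This saves a constant fraction of the exponent $d$, which beats $d-1$ only when $d$ is large. For small $d$ we need a second method, which works with halfspaces.

\subsection{Halfspaces in a Tile}
Write the cells of a tile as $x=(x',x_d)\in\{0,\dots,s-1\}^d$. For $y\in\Z^{d-1}$, let $\Phi(y)=\lfloor|y|^2/2s\rfloor$. For $v\in\{-s,\dots,s\}^{d-1}$ and $t\in\Z$, define the \emph{digital halfspace}
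\[
D(v,t)=\{x:\ x_d+\Phi(x')-t\ge\Phi(v+x')\}.
\]
Since $\Phi(v+x')-\Phi(x')-\Phi(v)$ is within $2$ of $v\cdot x'/s$, this set agrees with a true halfspace except within vertical distance $2$ of its \emph{hyperplane} $x_d=v\cdot x'/s+\Phi(v)+t$. Only values $t=O(s)$ matter.

We keep $2d$ versions of this family, one for each choice of the vertical axis and its direction. In one of them, a given hyperplane has all slopes in $[-1,1]$, and rounding the slopes to multiples of $1/s$ moves it by $O(1)$ within the tile. Hence there is a constant $\lambda>1$ such that, for any unit vector $u$ and point $z$, we can find in $O(1)$ time a digital halfspace $D$ that satisfies, on the cells of the tile,
\begin{equation}\label{eq:digital}
\{x:\ip u{x-z}\ge\lambda\}\subseteq D\subseteq\{x:\ip u{x-z}>1\}.
\end{equation}

\begin{lemma}\label{lem:half}
Let $Y=s^{c_0(d-1)/10}$. In $O(s^{2d})$ time we can build $O(n(C)/L)$ words of data for a tile $C$, so that the weight of any digital halfspace in $C$ can be computed in $O(Ls^{d-1}/Y)$ time. Tiles with $n(C)\le1$ need no data.
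\end{lemma}
\begin{proof}
Suppose that $C$ is dense. Put $G(y,j)=1$ if $j\ge\Phi(y)$, and $0$ otherwise. Then
\[
w(D(v,t))=\sum_xw(x)\,G\bigl((v,-t)+(x',x_d+\Phi(x'))\bigr).
\]
Lemma~\ref{lem:index} gives query time $O(Ls^{d/4})$, which suffices because $d/4\le(d-1)/2$.

Suppose that $C$ is sparse, so that $n(C)^{1-1/d}\le s^{d-1}/Y^5$. Let $\beta$ be a power of two with $\beta^{d-1}=\Theta(Y)$. Descend from $C$, stopping at each square whose cells all lie on one side of the hyperplane at vertical distance more than $2$. Scan the remaining squares when their side reaches $\beta$. The descent visits $O((s/\beta)^{d-1})=O(s^{d-1}/Y)$ squares. Every scanned cell is within vertical distance $\mu\beta$ of the hyperplane, for a constant $\mu$; call cells at such a distance \emph{near}.

Call $(v,t)$ \emph{rich} if more than $\tau=s^{d-1}/Y$ nonempty cells are near. We store the answers for the rich pairs in a sorted table and use the descent for all others. It remains to count the rich pairs.

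Let $x,y$ be cells and $\rho=\max(1,\|x-y\|_\infty)$. We claim that both are near for $O(s^{d-1}\beta^2/\rho)$ pairs $(v,t)$. Each $v$ allows $O(\beta)$ values of $t$, which proves the claim if $\rho\le4\mu\beta$. Otherwise, note that $v$ must satisfy
\[
|(x_d-y_d)-v\cdot(x'-y')/s|\le2\mu\beta .
\]
This forces $\|x'-y'\|_\infty\ge\rho/2d$. Fixing all coordinates of $v$ except one where this norm is attained leaves $O(\beta s/\rho)$ choices, and the claim follows.

For fixed $x$, the sum of $1/\rho$ over $n(C)$ distinct lattice points $y$ is $O(n(C)^{1-1/d})$. A rich pair is counted by more than $\tau^2$ ordered pairs of nonempty cells. So the number of rich pairs is
\[
O\bigl(s^{d-1}\beta^2n(C)^{2-1/d}/\tau^2\bigr)=O\bigl(n(C)\beta^2/Y^3\bigr)=O(n(C)/Y)=O(n(C)/L).
\]
We find them by testing all $O(s^d)$ pairs against all cells.
\end{proof}

\subsection{Flat and Bent Tiles}
The query descends from the squares covering $Q$. It discards a square whose center is farther from $Q$ than its circumradius, and counts a whole square whose vertices all lie in $Q$. The remaining squares of side $r$ are within $O(r)$ of the boundary of $Q$, so there are $O((m/r)^{d-1})$ of them~\cite{AM}. The descent therefore reaches $O((m/s)^{d-1})$ tiles, in time proportional to this bound.

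For such a tile, start with $P_0=C$. While $P_{i-1}$ has a vertex $y_i\notin Q^{2\lambda}$, let $u_i$ be its normal, let $z_i=\pr(y_i)$, and put
\[
P_i=P_{i-1}\cap\{x:\ip{u_i}{x-z_i}\le\lambda\}.
\]
Stop after at most three steps. Call the tile \emph{bent} if three steps occur, or if two occur and some $x\in C$ has $\ip{u_i}{x-z_i}>1$ for both $i=1,2$. Otherwise call it \emph{flat}.

We scan a bent tile. In a flat tile, the digital halfspaces $D_i$ given by~(\ref{eq:digital}) for $(u_i,z_i)$ are disjoint and miss $Q$. The cells outside them lie in the last polytope $P_i$, and hence in $Q^{2\lambda}$. So $w(C)-\sum_iw(D_i)$ is a valid contribution.

The next lemma is a discrete version of the fact that a convex surface has few singular points~\cite{AK}.

\begin{lemma}\label{lem:bent}
There are $O(s^{2d}m^{d-2})$ bent tiles.
\end{lemma}
\begin{proof}
All the points $z_i$ lie within some distance $\Delta=O(s)$ of every point of $C$. Let $\theta=1/\Delta\le1/2$. We first show that a bent tile has two normals $u_i,u_j$ with $|u_i-u_j|\ge\theta$ and $|u_i+u_j|\ge\theta$. For $j<i$,
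\[
2\lambda<\ip{u_i}{y_i-z_i}\le\ip{u_i}{y_i-z_j}\le\lambda+\Delta|u_i-u_j|,
\]
so the first inequality always holds. If there are three normals and $|u_1+u_3|,|u_2+u_3|<\theta$, then $|u_1-u_2|<1$, and so $|u_1+u_2|>1$. In the other case of the definition, $\ip{u_1+u_2}{x-z_1}>2$, and so $|u_1+u_2|\ge\theta$.

Label the tile with vectors $v,v'$ from a $(\theta/100)$-net of the sphere that approximate these two normals. There are $O(s^{2d-2})$ labels. Consider two tiles with the same label, and let $y$ be the difference of their points $z_i$ associated with $v$. The normals at these two points have inner products of opposite signs with $y$, so $|\ip vy|\le\theta|y|/100$. The same argument for $v'$ gives $|\ip{v'}y|\le\theta|y|/100+O(s)$. Since $|v\pm v'|\ge\theta/2$, the projection of $y$ on the span of $v$ and $v'$ has length at most $|y|/2+O(s^2)$.

Divide the orthogonal complement of this span into cubes of side $s$. The projection of $Q$ meets $O((m/s)^{d-2})$ of them. If the two points project into the same cube, then $|y|=O(s^2)$. So each label and cube account for $O(s^d)$ tiles.
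\end{proof}

By Lemmas~\ref{lem:half} and~\ref{lem:bent}, the second method has query time
\begin{equation}\label{eq:low}
O\bigl(\log n+Lm^{d-1}/Y+s^{3d}m^{d-2}\bigr).
\end{equation}

\begin{theorem}\label{thm:linear}
There is an absolute constant $c>0$ such that the following holds for every fixed $d\ge2$ and $0<\eta\le(d-1)/2$. There is a structure of size $O(n)$, built in $O(n\log n+n\eps^{-\eta})$ time, that answers $\eps$-approximate counting queries for arbitrary convex ranges in time
\[
O\bigl(\log n+\eps^{-(d-1-2c\eta)}\bigr).
\]
In particular, linear space allows query time $O(\log n+\eps^{-(1-c)(d-1)})$.
\end{theorem}
\begin{proof}
Let $s$ be the largest power of two with $s^{4d}\le m^\eta$. In either method, the shared tables have size $O(s^{2d})=O(n)$, and the data for the tiles has total size $O(n)$ by Lemma~\ref{lem:tiles}. There are $O(Ln)$ tiles with $n(C)\ge2$. Each is processed in $s^{2d}\Lambda^{O(1)}$ time, for a total of $O(nm^\eta)$.

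If $\eta\le1$, use the second method. Here $Y=\Omega(m^{c_0\eta/80})$ and $s^{3d}\le m^{3/4}$, so~(\ref{eq:low}) has exponent at most $d-1-c_0\eta/100$. If $1<\eta<16/c_0$, use the structure for $\eta=1$. Its saving is $c_0/100\ge c_0^2\eta/1600$. If $\eta\ge16/c_0$, use the first method with $\delta$ small. Then~(\ref{eq:high}) has exponent $d-c_0\eta/8\le d-1-c_0\eta/16$. So $c=c_0^2/3200$ works in all three cases.
\end{proof}

\section{Insertion and Deletion}
We apply the logarithmic method of Bentley and Saxe~\cite{BS} to the inserted points and, separately, to the deleted points, and subtract the two answers. This requires care, because a deleted point near the boundary of $Q$ must receive the same coefficient in both collections.

\begin{theorem}\label{thm:dynamic}
The structures of Theorems~\ref{thm:tradeoff} and~\ref{thm:linear} can support insertions and deletions in amortized time $O(\eps^{-a}\log^{O(1)}n)$ and $O(\eps^{-\eta}\log^{O(1)}n)$, respectively. The space bounds are unchanged, and the query times grow by a factor $\log^{O(1)}n$.
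\end{theorem}
\begin{proof}
Each collection consists of $O(\log n)$ static structures, all with the same dyadic grid, parameters and shared tables. We rebuild everything after $n/2$ updates, where $n$ is the size at the previous rebuilding. If $n<m^{(d-1)/2}$ at that time, we keep $S$ in a balanced search tree and scan it instead. The space and update bounds follow from the static bounds.

In the halfspace method, the set of counted cells depends only on the query: a digital halfspace is summed exactly whether its tile is dense or sparse. Hence deleted points cancel exactly.

In the Fourier method, take $\Lambda=\Theta(\log n)$ so large that negligible errors are at most $1/n^2$, and do not split the weights into digits. When scanning a tile, give the cell $x$ the coefficient $\varphi(x)$ of Lemma~\ref{lem:forest}. Up to a negligible error, only the $\Lambda^{O(1)}$ pieces whose polytopes contain $x$ contribute to it, and we find them by descending the forest. The function $\varphi$ depends only on the query and the shared parameters. So the signed sum over all the structures is $\sum_x\varphi(x)w(x)\pm O(1/n)$, where $w$ counts the current points. Its nearest integer is a valid answer.
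\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AbM} A.~Abdelkader and D.~M. Mount. Economical Delone sets for approximating convex bodies. In \emph{SWAT}, 2018.
\bibitem{Alman} J.~Alman. Kronecker products, low-depth circuits, and matrix rigidity. In \emph{STOC}, 2021.
\bibitem{AW} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{STOC}, 2017.
\bibitem{AK} R.~D. Anderson and V.~L. Klee. Convex functions and upper semi-continuous collections. \emph{Duke Math. J.}, 19, 1952.
\bibitem{AFM} S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Optimal approximate polytope membership. In \emph{SODA}, 2017.
\bibitem{AMM05} S.~Arya, T.~Malamatos, and D.~M. Mount. Space-time tradeoffs for approximate spherical range counting. In \emph{SODA}, 2005.
\bibitem{AMM06} S.~Arya, T.~Malamatos, and D.~M. Mount. On the importance of idempotence. In \emph{STOC}, 2006.
\bibitem{AMM09} S.~Arya, T.~Malamatos, and D.~M. Mount. The effect of corners on the complexity of approximate range searching. \emph{Discrete Comput. Geom.}, 41:398--443, 2009.
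\bibitem{AM} S.~Arya and D.~M. Mount. Approximate range searching. \emph{Comput. Geom.}, 17, 2000.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1, 1980.
\bibitem{BCHR} S.~de~Berg, J.~Conradi, I.~van~der Hoog, and E.~Rotenberg. Dynamic quadtrees and the Real-RAM. arXiv:2611.41285, 2026.
\bibitem{Bl} L.~Bluestein. A linear filtering approach to the computation of discrete Fourier transform. \emph{IEEE Trans. Audio Electroacoust.}, 18, 1970.
\bibitem{CF} A.~C\'ordoba and C.~Fefferman. Wave packets and Fourier integral operators. \emph{Comm. Partial Differential Equations}, 3, 1978.
\bibitem{DGW} Z.~Dvir, A.~Golovnev, and O.~Weinstein. Static data structure lower bounds imply rigidity. In \emph{STOC}, 2019.
\bibitem{DL} Z.~Dvir and A.~Liu. Fourier and circulant matrices are not rigid. \emph{Theory of Computing}, 16, 2020. arXiv:1902.07334.
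\bibitem{EGS} D.~Eppstein, M.~T. Goodrich, and J.~Z. Sun. The skip quadtree: A simple dynamic data structure for multidimensional data. In \emph{SoCG}, 2005.
\bibitem{FM} G.~D. da~Fonseca and D.~M. Mount. Approximate range searching: The absolute model. \emph{Comput. Geom.}, 43, 2010.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HP} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. AMS, 2011.
\bibitem{MP} D.~M. Mount and E.~Park. A dynamic data structure for approximate range searching. In \emph{SoCG}, 2010.
\bibitem{NR} S.~Natarajan Ramamoorthy and C.~Rashtchian. Equivalence of systematic linear data structures and matrix rigidity. In \emph{ITCS}, 2020.
\bibitem{NN} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\end{thebibliography}
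}

\appendix
\section{Appendix}
We verify the Gaussian estimates used in Section~\ref{sec:fourier}. With $t=\Lambda\ip ux/b$, Poisson summation gives the sum of the windows as
\[
\sum_{k\in\Z}\frac{e^{-(t-k)^2/2\Lambda}}{\sqrt{2\pi\Lambda}}=1+2\sum_{j\ge1}e^{-2\pi^2\Lambda j^2}\cos2\pi jt .
\]
The windows whose slabs miss $x$ have $|t-k|>\Lambda$. They contribute at most $2\sum_{j\ge0}e^{-\Lambda/2-j}=O(e^{-\Lambda/2})$.

Next, let $g$ be the function of a piece, and let $x\in C$. The center of each of its $d$ coordinate windows is within $2s$ of the corresponding coordinate of $x$. Hence $g(x+4sj)\le e^{-2\Lambda|j|^2}$ for $j\in\Z^d$, and the periodization $\sum_jg(x+4sj)$ differs from $g(x)$ by $O(e^{-2\Lambda})$. By Poisson summation and~(\ref{eq:gauss}), the periodization equals $\sum_{\xi\in\Z^d}\alpha_\xi\,e(\xi\cdot x/4s)$, where
\[
\alpha_\xi=\frac{\gamma\,(2\pi/\Lambda)^{d/2}}{(4s)^d\sqrt{\det A}}\,
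\exp\Bigl(-\frac{2\pi^2\,\xi^TA^{-1}\xi}{\Lambda(4s)^2}\Bigr)\,e(-\xi\cdot z/4s).
\]
The leading factor is $O(1)$, because $A\succeq I/s^2$. For the frequencies with $\xi^TA^{-1}\xi>(4s\Lambda)^2$, we split the exponential into two equal factors and use $A\preceq O(K^2)I$. Their coefficients have total absolute value at most
\[
O(e^{-\pi^2\Lambda})\sum_{\xi\in\Z^d}\exp\Bigl(-\Omega\Bigl(\frac{|\xi|^2}{\Lambda s^2K^2}\Bigr)\Bigr)=(m\Lambda)^{O(1)}e^{-\pi^2\Lambda},
\]
which is negligible. Each retained coefficient can be evaluated to $O(\Lambda)$ bits with $\Lambda^{O(1)}$ arithmetic operations, using power series.

\end{document}
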